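\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

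\title[Supersingular sixfolds of O'Grady type]
{Unirationality of supersingular symplectic sixfolds of O'Grady type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic $p\equiv 1\pmod 4$, $p>5$, a symplectic
sixfold of O'Grady type is unirational if and only if its Picard number
equals its second Betti number. This proves the analogue of Artin's
unirationality conjecture for a whole deformation type, including the
members of largest Artin invariant. For $p\equiv 3\pmod 4$, $p>3$, we
prove unirationality when the Artin invariant is at most $3$; the only
other possible value, $4$, is left open. In the cases we treat, the
sixfold is separably dominated by the cube of a supersingular K3 surface.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Artin, Rudakov, Shafarevich and Shioda predicts that a
K3 surface of Picard number $22$ is unirational. Such surfaces are called
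supersingular, and they are stratified by the Artin invariant, an integer
between $1$ and $10$ \cite{Ar}. The conjecture holds in characteristic $2$
\cite{RS}. In odd characteristic H.~Zou \cite{Zo} has recently proved it
for Artin invariant at most $9$. It remains open for the general
supersingular K3 surface, whose invariant is $10$.

L.~Fu and Z.~Li \cite{FL} extended the conjecture to irreducible
symplectic varieties of any dimension. We consider the deformation type of
O'Grady's sixfold \cite{OG}, for which $b_2=8$. Fu, Li and Zou \cite{FLZ}
carried out O'Grady's construction in odd characteristic and proved that
it gives a unirational variety when it is applied to a supersingular
abelian surface. The sixfolds obtained in this way have Artin invariant
at most $2$, like the abelian surface. The general supersingular
deformation of such a sixfold has larger Artin invariant, so it is not
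covered by their theorem. For related work on algebraic cycles on
supersingular symplectic varieties, see \cite{FHL}.

In this paper we treat arbitrary sixfolds of O'Grady type in
characteristic $p\ge 7$, in the sense of conditions (O1)--(O3) of
Section~2. Their Artin invariant $\sigma$ lies between $1$ and $4$. Our
main result (Theorem~\ref{main} and Corollary~\ref{cor}) is the following.

\medskip
\emph{A supersingular sixfold of O'Grady type with $\sigma\le 3$ is
unirational. If $p\equiv 1\pmod 4$, the inequality $\sigma\le 3$ always
holds.}
\medskip

As far as we know, this is the first deformation type for which, in some
odd characteristic, all supersingular members are shown to be unirational.

The main geometric tool is the double cover of O'Grady's sixfold by a
variety of $K3^{[3]}$ type, found by Mongardi, Rapagnetta and Sacc\`a
\cite{MRS} and extended by Floccari and Fu \cite{FF}. Over $\CC$ it exists
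for sixfolds which carry a divisor class of square $-2$ and
divisibility~$2$. We first show that every supersingular sixfold with
$\sigma\le3$ has such a class, and that $\sigma=4$ forces $-1$ to be a
non-square modulo $p$. Next we lift the sixfold to characteristic $0$
together with this class. We prove that the lift is dominated by the cube
of an elliptic K3 surface with a section, by a map of degree $12$ or
$768$. Since this degree is prime to $p$, the domination survives
reduction modulo $p$. The section prevents the reduced K3 surface from
having Artin invariant $10$, so Zou's theorem applies to it. The general
plan of lifting with a well-chosen divisor class and then specializing
was used for varieties of $K3^{[n]}$ type by Z.~Yang \cite{Ya}.

The case $p\equiv 3\pmod 4$, $\sigma=4$ is exceptional: the required
class does not exist, and we do not settle it. In the last section we
show that sixfolds with $\sigma=3$ exist for all sufficiently large
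$p\equiv 1\pmod 4$.

\section{The Picard lattice}

Throughout, $k$ is an algebraically closed field of characteristic
$p\ge7$, $W$ is its ring of Witt vectors, and $K_0=W[1/p]$. A
\emph{finite extension} of $W$ is the ring of integers of a finite
extension of $K_0$. We write $U$ for the hyperbolic plane, and $T(p)$ for
a lattice $T$ with its form multiplied by $p$.

A complex irreducible symplectic manifold $Y$ is of \emph{O'Grady type} if
it is a deformation of the sixfold of \cite{OG}. Then $b_1=b_3=0$
\cite{MRS}. By \cite{Ra}, the group $H^2(Y,\ZZ)$ with its
Beauville--Bogomolov form is isomorphic to
$$\Lambda=U^{3}\oplus\langle-2\rangle^{2},$$
and the Fujiki relation reads
\begin{equation}\label{fujiki}
x^6=60\,(x,x)^3 .
\end{equation}
A projective variety over an algebraically closed field of
characteristic $0$ is of O'Grady type if it has a model over an
algebraically closed subfield of finite transcendence degree which is of
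O'Grady type under some embedding of that subfield in $\CC$. In a smooth
projective family over an irreducible $\QQ$-scheme, this holds for all
geometric fibres as soon as it holds for one.

A smooth projective variety $X$ over $k$ will be called a \emph{sixfold of
O'Grady type} if it satisfies the following conditions.
\begin{itemize}
\item[(O1)] $X$ is the special fibre of a smooth projective scheme $\cX$
over a finite extension of $W$ whose geometric generic fibre is of
O'Grady type.
\item[(O2)] The Hodge numbers $h^{i,j}(X)$ with $i+j\le3$ are those of the
generic fibre. That is, they vanish for $i+j=1,3$, and
$h^{2,0}=h^{0,2}=1$, $h^{1,1}=6$.
\item[(O3)] A generator of $H^0(X,\Omega_X^2)$ is everywhere nondegenerate.
\end{itemize}
We say that $X$ is \emph{supersingular} if its Picard number is $8$.

Fix $\cX$ and an ample line bundle $H$ on it. Let $a>0$ be the
Beauville--Bogomolov square of $H$ on the generic fibre. Polarizing
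\eqref{fujiki} gives
\begin{equation}\label{polar}
H^5x=60a^2(H,x),\qquad H^4xy=12a^2(x,y)+48a(H,x)(H,y).
\end{equation}
We use these formulas to define a form $(\ ,\ )$ on $\Pic(X)$, on
$H^2_{\et}(X,\QQ_l(1))$ for $l\ne p$, and on $H^2_{\crys}(X/W)[1/p]$.
These forms are compatible with Chern classes. They satisfy \eqref{fujiki}
by the comparison theorems with the generic fibre. The main result of
this section is the following.

\begin{theorem}\label{lattice}
Let $X$ be a supersingular sixfold of O'Grady type and $N=\Pic(X)$.
\begin{itemize}
\item[(1)] $N$ is an even lattice of signature $(1,7)$ and discriminant
$-4p^{2\sigma}$, where $1\le\sigma\le4$.
\item[(2)] If $\sigma=4$, then $p\equiv3\pmod4$.
\item[(3)] If $\sigma\le3$, there is a class $\delta\in N$ with
$(\delta,\delta)=-2$ and $(\delta,N)\subset2\ZZ$.
\end{itemize}
\end{theorem}

We call $\sigma$ the \emph{Artin invariant} of $X$. The next two lemmas
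are standard for K3 surfaces (see \cite{De}, \cite{Og}). For the second
one compare also \cite{Ya}.

\begin{lemma}\label{basic}
Let $X$ be a smooth projective variety over an algebraically closed field
of characteristic $p$ with the Hodge numbers listed in {\rm (O2)}. Then
$M=H^2_{\crys}(X/W)$ is free of rank $8$, $M/pM=H^2_{\DR}(X)$, and
$H^3_{\crys}(X/W)=0$. The Frobenius $\varphi$ has rank one on $M/pM$. The
group $\Pic(X)$ is finitely generated without $p$-torsion, and
$$c_1:\Pic(X)/p\Pic(X)\longrightarrow H^2_{\DR}(X)$$
is injective.
\end{lemma}

\begin{proof}
The Hodge and the conjugate spectral sequences have no terms of total
degree $1$ or $3$. So $H^1_{\DR}=H^3_{\DR}=0$, and both sequences
degenerate in degree $2$. The universal coefficient sequence gives the
assertions on crystalline cohomology. On $H^2_{\DR}(X)$ the Frobenius is
the projection onto $H^2(X,\cO_X)$ followed by the inclusion of the first
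step of the conjugate filtration, so it has rank one.

Since $H^1(X,\cO_X)=0$, we have $\Pic(X)=\NS(X)$. Let $Z^1$ be the sheaf
of closed $1$-forms and $C$ the Cartier operator. In the \'etale topology
there is an exact sequence
$$0\to\cO_X^*/\cO_X^{*p}\xrightarrow{\ d\log\ }Z^1
\xrightarrow{\ 1-C\ }\Omega_X^1\to0 .$$
As $H^0(X,\Omega_X^1)=0$, it shows that $\Pic(X)$ has no $p$-torsion and
that $\Pic(X)/p\Pic(X)$ injects into $H^1(X,Z^1)$. The cone of
$Z^1[-1]\to\Omega_X^{\ge1}$ has no cohomology in degrees below $2$, so
$H^1(X,Z^1)$ injects into $H^2(X,\Omega_X^{\ge1})$. The last group injects
into $H^2_{\DR}(X)$ because $H^1(X,\cO_X)=0$.
\end{proof}

\begin{lemma}\label{perfect}
Let $X$ be a sixfold of O'Grady type. The form $(\ ,\ )$ is a perfect
pairing $M\times M\to W$, and
$(\varphi x,\varphi y)=p^2\varphi((x,y))$.
\end{lemma}

\begin{proof}
The last formula follows from \eqref{polar}. For the first assertion we
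use \cite[Theorem 14.6]{BMS}. It states that if $H^i_{\crys}(X/W)$ and
$H^{i+1}_{\crys}(X/W)$ are torsion free, then the crystalline comparison
isomorphism identifies $H^i_{\crys}(X/W)$ with the $W$-lattice obtained
from the Breuil--Kisin module of $H^i_{\et}(\cX_{\bar\eta},\ZZ_p)$. This
applies for $i=2$ by Lemma~\ref{basic}, and also for $i=12$. The
comparison is multiplicative, and the Breuil--Kisin functor is a tensor
functor \cite[Theorem 1.2.1]{Ki}.

The form on $H^2_{\et}(\cX_{\bar\eta},\ZZ_p(1))\cong\Lambda\otimes\ZZ_p$
is perfect, and it is Galois invariant by \eqref{polar}. It therefore
induces a perfect form $(\ ,\ )'$ on $M$. Relation \eqref{fujiki} becomes
$x^6=60u\,(x,x)'^{\,3}$ for some $u\in W^*$. Hence
$(x,x)^3=u\,(x,x)'^{\,3}$, and the two forms differ by a unit.
\end{proof}

The two lemmas say that $M$ is a K3 crystal of rank $8$ in the sense of
Ogus. We recall his structure theorem.

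\begin{theorem}[{\cite[\S3]{Og}}]\label{ogus}
Let $M$ be a K3 crystal of rank $n$ all of whose slopes are $1$, and let
$T=\{x\in M:\varphi x=px\}$. Then $T$ is a $\ZZ_p$-lattice of rank $n$ of
the form $T_0\perp T_1(p)$, where $T_0$ and $T_1$ are unimodular and $T_1$
has even rank $2\sigma\ge2$. The quadratic space $T_1\otimes\FF_p$ has no
totally isotropic subspace of dimension $\sigma$, and
$M/(T\otimes W)\cong k^{\sigma}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{lattice}]
Let $l\ne p$. By smooth base change $H^1_{\et}(X,\mu_l)=0$, so $N$ has no
$l$-torsion. In the Kummer sequence the cokernel of
$N\otimes\ZZ_l\to H^2_{\et}(X,\ZZ_l(1))$ is torsion free. Both groups have
rank $8$, so
\begin{equation}\label{ladic}
N\otimes\ZZ_l=H^2_{\et}(X,\ZZ_l(1))\cong\Lambda\otimes\ZZ_l .
\end{equation}
Let $T=\{x\in M:\varphi x=px\}$, a free $\ZZ_p$-module of rank at most
$8$. By Lemma~\ref{basic}, the map $N/pN\to T/pT$ is injective. So
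$N\otimes\ZZ_p=T$, and all slopes of $M$ are $1$. By Theorem~\ref{ogus},
\begin{equation}\label{padic}
N\otimes\ZZ_p=T_0\perp T_1(p),\qquad \operatorname{rank}T_1=2\sigma .
\end{equation}
The signature of $N$ is $(1,7)$ by \eqref{polar} and the Hodge index
theorem. Together with \eqref{ladic} and \eqref{padic}, this proves (1).

Assume $\sigma=4$. Then $T_0=0$, and $T_1\otimes\FF_p$ has dimension $8$
and determinant $-4$ modulo squares. A nondegenerate quadratic space of
dimension $8$ over $\FF_p$ whose determinant is a square is a sum of
hyperbolic planes. Theorem~\ref{ogus} excludes this, so $-1$ is not a
square modulo $p$. This proves (2).

Assume $\sigma\le3$, and let
$$N'=\{x\in N:(x,N)\subset2\ZZ\}.$$
This sublattice contains $2N$. For $l\ne p$, a generator of a summand
$\langle-2\rangle$ in \eqref{ladic} lies in $N'\otimes\ZZ_l$, so this
lattice represents $-2$. The lattice $N'\otimes\ZZ_p$ contains the
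unimodular lattice $T_0$ of rank at least $2$, so it represents every
unit. An indefinite lattice of rank at least $4$ represents every nonzero
integer which it represents over all $\ZZ_l$
\cite[Chapter 9, Theorem 1.5]{Ca}. So $N'$ represents $-2$, which
proves~(3).
\end{proof}

\section{Lifting to characteristic zero}

In this section $X$ is a sixfold of O'Grady type, with $\cX$ and $H$ as
above. We adapt Deligne's argument for K3 surfaces \cite{De} to prove the
following.

\begin{theorem}\label{lift}
Let $\delta\in\Pic(X)$ satisfy $(\delta,\delta)=-2$. There is a smooth
projective scheme $\cY$ over a finite extension of $W$, with special fibre
$X$ and geometric generic fibre of O'Grady type, to which both $H$ and
$\delta$ extend.
\end{theorem}

By (O3) we have $T_X\cong\Omega_X^1$. So $H^0(X,T_X)=H^2(X,T_X)=0$, and
$X$ has a universal formal deformation over
$$R=W[[t_1,\dots,t_6]].$$
Since $h^{0,1}=0$ and $h^{0,2}=1$, the locus over which a line bundle $L$
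extends is defined by one equation $f_L$ in the maximal ideal of $R$
\cite[Proposition 1.5]{De}. Over $R/(f_H)$ the deformation is algebraic
and projective, by Grothendieck's existence theorem.

Let $\cM$ be the second relative de Rham cohomology of the universal
deformation. By (O2), it is free over $R$, its Hodge filtration
$F^2\subset F^1\subset\cM$ has free graded pieces of ranks $1,6,1$, and
all of these commute with base change. The Gauss--Manin connection
$\nabla$ acts on the graded pieces by cup product with the
Kodaira--Spencer class. So, by (O3), if $\omega$ generates $F^2$, then
\begin{equation}\label{KS}
\nabla_{\partial/\partial t_1}\omega,\ \dots,\
\nabla_{\partial/\partial t_6}\omega
\quad\text{form a basis of } F^1/F^2 .
\end{equation}

\begin{lemma}\label{family}
The form on $M$ extends to a perfect horizontal form $\cM\times\cM\to R$
which satisfies \eqref{fujiki}. Moreover $F^1=(F^2)^\perp$.
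\end{lemma}

\begin{proof}
Over $K_0[[t_1,\dots,t_6]]$ the connection is trivial, and the sextic form
$x\mapsto x^6$ is horizontal. So the form on $M$ extends to a horizontal
form with values in this ring, and \eqref{fujiki} holds for it. Choose
$e\in\cM$ such that the constant term of $(e,e)$ is a unit of $W$. Then
$(e,e)^3=e^6/60$ is a unit of $R$. As $p\ne3$, it follows that
$(e,e)\in R^*$. Formulas \eqref{polar}, with $e$ in place of $H$, now show
that the form takes values in $R$. It is perfect by Lemma~\ref{perfect}.

Let $x\in F^1$. For $j\ge1$ the product $\omega^jx^{6-j}$ lies in
$F^{6+j}=0$. So $(x+s\omega,x+s\omega)^3$ does not depend on $s$, and
$(x,\omega)=0$. Comparing ranks gives $F^1=(F^2)^\perp$.
\end{proof}

\begin{lemma}\label{tangent}
Let $\fp\subset R$ be a prime containing $p$ and $f_H$, with
$d=\dim R/\fp>0$. Let $\kappa$ be a separable closure of its residue field
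and $X_\kappa$ the corresponding fibre. There is a subspace
$$F^2\subset P\subset F^1\subset H^2_{\DR}(X_\kappa)$$
of dimension $d+1$ which is orthogonal to the Chern classes of all line
bundles on $X_\kappa$. No nonzero Chern class lies in $F^2$.
\end{lemma}

\begin{proof}
Since $k$ is perfect, the Jacobian criterion for power series rings shows
that the continuous $k$-derivations of $R/\fp$ span a $\kappa$-space of
dimension $d$. They extend to derivations of $\kappa$. Let $P$ be spanned
by $\omega$ and the classes $\nabla_\partial\omega$ for these derivations
$\partial$. By \eqref{KS}, $\dim P=d+1$.

A Chern class $c$ is horizontal and lies in $F^1$. So $(c,\omega)=0$, and
differentiating gives $(c,\nabla_\partial\omega)=0$. If $c$ were a nonzero
multiple of $\omega$, then all $\nabla_\partial\omega$ would lie in $F^2$,
contrary to $d>0$.
\end{proof}

Note that the Picard scheme of $X_\kappa$ is \'etale, so
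$\Pic(X_\kappa)=\Pic(X_{\bar\kappa})$.

\begin{proof}[Proof of Theorem \ref{lift}]
We first show that
\begin{equation}\label{dim}
\dim R/(p,f_H,f_\delta)\le4 .
\end{equation}
Otherwise there is a prime $\fp\supset(p,f_H,f_\delta)$ with
$\dim R/\fp=5$. We apply Lemma~\ref{tangent} to it, so that $\dim P=6$.

Both $H$ and $\delta$ extend to $X_\kappa$. Put
$\mu=2H+(H,\delta)\delta$. On $X$ we have $(\mu,\delta)=0$ and
$(\mu,H)>0$. Intersection numbers are constant in the family, so on
$X_\kappa$ we have
$$\delta^6=-480,\qquad \delta^5\mu=0,\qquad H^5\mu\ne0 .$$
In particular $\mu$ is not torsion, and we can write $\mu=p^m\lambda$ with
$\lambda\in\Pic(X_\kappa)$ not divisible by $p$. Then $\delta^5\lambda=0$,
and $c_1(\lambda)\ne0$ by Lemma~\ref{basic}. By \eqref{fujiki} and its
polarization, in $H^2_{\DR}(X_\kappa)$ we have
$$(c_1(\delta),c_1(\delta))\ne0,\qquad (c_1(\delta),c_1(\lambda))=0 .$$
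The class $c_1(\delta)$ is orthogonal to $P$ and is not isotropic, so it
does not lie in $P$. Hence $P$ and $c_1(\delta)$ span the
$7$-dimensional space $F^1$. It follows that
$c_1(\lambda)\in(F^1)^\perp=F^2$. This contradicts Lemma~\ref{tangent} and
proves \eqref{dim}.

The given lift $\cX$ defines a point of characteristic $0$ of
$\Spec R/(f_H)$. Let $D$ be an irreducible component of $\Spec R/(f_H)$
containing this point. It is a hypersurface in $\Spec R$, of dimension
$6$, and all geometric fibres over $D[1/p]$ are of O'Grady type. The
subscheme of $D$ defined by $f_\delta$ has dimension at least $5$. By
\eqref{dim}, $p$ is not nilpotent on it. So it has a point with values in
a finite extension of $W$, and the pull-back of the family to this point
is the required scheme $\cY$.
\end{proof}

\section{Complex sixfolds dominated by K3 surfaces}

In this section we work over $\CC$. We write $T(Y)$ for the transcendental
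lattice of a projective symplectic variety $Y$, and $S^{[3]}$ for the
Hilbert scheme of three points on a surface $S$. Our goal is the
following.

\begin{theorem}\label{complex}
Let $Y$ be a complex projective sixfold of O'Grady type. Assume that there
is a class $\delta\in\NS(Y)$ with $(\delta,\delta)=-2$ and
$(\delta,H^2(Y,\ZZ))\subset2\ZZ$. Then there are a K3 surface $S$, which
has an elliptic fibration with a section, and a dominant rational map
$S^3\dashrightarrow Y$ of degree $12$ or $768$.
\end{theorem}

We start from the following known result.

\begin{theorem}[\cite{MRS}, \cite{FF}]\label{mrs}
For $Y$ as in Theorem \ref{complex}, there are a projective manifold $Z$
of $K3^{[3]}$ type and a dominant rational map $Z\dashrightarrow Y$ of
degree $2$.
\end{theorem}

The cover is constructed in \cite{MRS} for O'Grady's singular moduli
spaces, and in \cite{FF} for all their locally trivial deformations. Our
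hypothesis says that $Y$ is birational to such a deformation. Indeed, half
the exceptional divisor of O'Grady's resolution has square $-2$ and
divisibility $2$ \cite{Ra}, and such vectors form one orbit under the
monodromy group, which is $O^+(\Lambda)$ \cite{MR}. The assertion then
follows from the surjectivity of the period map for locally trivial
deformations \cite{BL} and the global Torelli theorem.

We also use Markman's form of the Torelli theorem \cite[\S9]{Mar}. For
$Z$ of $K3^{[3]}$ type, $H^2(Z,\ZZ)$ is naturally the orthogonal
complement of a primitive vector $v$ of square $4$ in an even unimodular
lattice $\widetilde\Lambda$ of signature $(4,20)$. One extends the Hodge
structure to $\widetilde\Lambda$ by declaring $v$ to be of type $(1,1)$.
Two such manifolds are birational if the pairs $(\widetilde\Lambda,v)$ are
Hodge isometric. For a smooth projective moduli space of stable sheaves on
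a K3 surface $S$, the pair consists of the Mukai lattice $H^*(S,\ZZ)$ and
the Mukai vector (see also \cite{Yo}, \cite{BM}). The recognition of
moduli spaces in the next proof follows \cite{Ad}.

\begin{lemma}\label{hilb}
Let $Z$ be a projective manifold of $K3^{[3]}$ type with
$\operatorname{rank}T(Z)\le6$. There are a projective K3 surface $S$ with
$T(S)\cong T(Z)$ and a dominant rational map $S^{[3]}\dashrightarrow Z$ of
degree $1$ or $64$.
\end{lemma}

\begin{proof}
The lattice $\NS(Z)$ has rank at least $17$. Its orthogonal complement in
$\widetilde\Lambda$ has rank at most $7$, so its discriminant group is
generated by $7$ elements. An even indefinite lattice whose rank exceeds
the number of generators of its discriminant group by at least $3$
contains $U$ \cite[Corollary 1.13.5]{Ni}. Choose $U\subset\NS(Z)$.

Then $\widetilde\Lambda=U\oplus U^\perp$, where $U^\perp$ is the K3
lattice and contains both $v$ and $T(Z)$. By the surjectivity of the
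period map, $U^\perp$ is Hodge isometric to $H^2(S,\ZZ)$ for a K3 surface
$S$. After a change of sign and reflections in $(-2)$-curves, $v$
corresponds to a primitive nef class $L$ with $L^2=4$. In particular $S$
is projective, and
$$(\widetilde\Lambda,v)\cong(H^*(S,\ZZ),(0,L,0)).$$

\medskip\noindent
Case 1: $|L|$ has no base points.

Multiplication by $\exp(L)$ is a Hodge isometry taking $(0,L,0)$ to
$(0,L,4)$. So $Z$ is birational to the moduli space of sheaves with Mukai
vector $(0,L,4)$ which are stable for a generic polarization. The general
member of $|L|\cong\PP^3$ is a smooth connected curve of genus $3$
\cite{SD}. Let $J^n$ be the relative Picard variety of degree $n$ of the
family of smooth members. A line bundle of degree $6$ on such a curve has
Euler characteristic $4$, so $J^6$ is an open subset of the moduli space.

Three general points of $S$ lie on a unique member of $|L|$, and a general
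line bundle of degree $3$ on a curve of genus $3$ is represented by a
unique effective divisor. So $S^{[3]}$ is birational to $J^3$. Squaring
line bundles gives a map $J^3\to J^6$ of degree $2^6$.

\medskip\noindent
Case 2: $|L|$ has base points.

By \cite{SD}, there is a genus one curve $E$ on $S$ with $E\cdot L=1$. The
vector $w=(0,E,0)$ is isotropic and $(v,w)=1$. So $v-2w$ and $w$ form a
standard basis of a hyperbolic plane $U'$ of type $(1,1)$. Let $S'$ be the
K3 surface with $H^2(S',\ZZ)\cong U'^\perp$. It has the same
transcendental lattice as $S$, so it is projective. Sending $v-2w$ to
$(1,0,0)$ and $w$ to $(0,0,-1)$, we obtain
$$(\widetilde\Lambda,v)\cong(H^*(S',\ZZ),(1,0,-2)).$$
Thus $Z$ is birational to $S'^{[3]}$, and we replace $S$ by $S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
The group $\NS(Y)$ contains $\delta$ and an ample class, so $T(Y)$ has
rank at most $6$. Let $Z$ be as in Theorem~\ref{mrs}. Pull-back is a
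nonzero morphism between the irreducible Hodge structures $T(Y)_\QQ$ and
$T(Z)_\QQ$, hence an isomorphism. So Lemma~\ref{hilb} applies, and the
composition
$$S^3\dashrightarrow S^{[3]}\dashrightarrow Z\dashrightarrow Y$$
has degree $6\cdot2$ or $6\cdot64\cdot2$. The lattice $\NS(S)$ has rank at
least $16$, and its discriminant group is generated by $6$ elements. By
Nikulin's criterion it contains $U$, so $S$ has an elliptic fibration with
a section.
\end{proof}

\section{The main theorem}

We need two results on K3 surfaces. The first is Matsumoto's criterion for
good reduction \cite{Mat}, in the form for elliptic surfaces given by
K.~Ito \cite{It}.

\begin{theorem}\label{good}
Let $K$ be a finite extension of $K_0$, and let $S$ be a K3 surface over
$K$ which has an elliptic fibration with a section. Assume that
$H^2_{\et}(S_{\bar K},\QQ_l)$ is unramified for some $l\ne p$. Then, after
a finite extension of $K$, the surface $S$ is the generic fibre of a
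smooth proper algebraic space over $\cO_K$ whose special fibre is a K3
surface.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{Zo}}]\label{zou}
A K3 surface over $k$ of Picard number $22$ and Artin invariant at most
$9$ is unirational.
\end{theorem}

To specialize a dominant rational map we use a variant of the argument of
Matsusaka and Mumford \cite{MM}.

\begin{lemma}\label{special}
Let $V$ be a finite extension of $W$ with fraction field $K$. Let
$\mathcal P$ be a smooth proper algebraic space and $\cY$ a smooth
projective scheme over $V$, both with geometrically connected fibres of
dimension $n$. Assume that the special fibre $\cY_k$ has trivial canonical
bundle, and that there is a dominant rational map
$\mathcal P_K\dashrightarrow\cY_K$ of degree prime to $p$. Then there is a
dominant rational map $\mathcal P_k\dashrightarrow\cY_k$ of degree prime
to $p$.
\end{lemma}

\begin{proof}
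The divisor $\cY_k$ defines a discrete valuation of $K(\cY_K)$. Let $e_i$
and $f_i$ be the ramification indices and residue degrees of its
extensions to $K(\mathcal P_K)$. The field extension is separable, so
$\sum e_if_i$ equals its degree. Hence some extension $w$ has residue
degree prime to $p$. Its residue field $\kappa(w)$ is a finite separable
extension of $k(\cY_k)$. A smooth projective variety with trivial
canonical bundle is not separably uniruled, so $\kappa(w)$ is not ruled
over $k$.

By properness, $w$ has a centre $\xi$ on $\mathcal P_k$. Choose a scheme
which is an \'etale neighbourhood of $\xi$ in $\mathcal P$ with the same
residue field at $\xi$. Passing through the henselization of $w$, we
extend $w$ to this neighbourhood without changing $\kappa(w)$. The local
ring at $\xi$ is regular, say of dimension $r$. The field $\kappa(\xi)$
has transcendence degree $n+1-r$ over $k$, so $\kappa(w)$ has
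transcendence degree $r-1$ over $\kappa(\xi)$. If $r\ge2$, then
Abhyankar's theorem \cite[Proposition 3]{Ab} says that $\kappa(w)$ is a
simple transcendental extension of a field containing $\kappa(\xi)$. We
have excluded this. So $r=1$, the point $\xi$ is the generic point of
$\mathcal P_k$, and $\kappa(w)=k(\mathcal P_k)$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a supersingular sixfold of O'Grady type in characteristic
$p\ge7$, with Artin invariant $\sigma\le3$. There are a supersingular K3
surface $S_0$ of Artin invariant at most $9$ and a dominant rational map
$$S_0\times S_0\times S_0\dashrightarrow X$$
of degree prime to $p$. In particular, $X$ is unirational.
\end{theorem}

\begin{proof}
Take $\delta$ as in Theorem~\ref{lattice}(3), and let $\cY$ be the lift
given by Theorem~\ref{lift}. Let $K$ be the fraction field of its base and
$Y$ its generic fibre. Since $H$ extends to $\cY$, the
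Beauville--Bogomolov form of $Y_{\bar K}$ is given by \eqref{polar}. So
the specialization isomorphism on $H^2_{\et}(-,\ZZ_2(1))$ is an isometry.
By \eqref{ladic}, the class $\delta$ on $Y_{\bar K}$ has square $-2$ and
even pairing with all integral classes.

We apply Theorem~\ref{complex} to a complex model of $Y_{\bar K}$. By
spreading out and specializing, its conclusion holds over any
algebraically closed field of definition, and so over $\bar K$. After a
finite extension of $K$ we thus have a K3 surface $S$ over $K$, with an
elliptic fibration and a section, and a dominant rational map
$$\psi:S^3\dashrightarrow Y$$
of degree $12$ or $768$.

The pull-back under $\psi$ of the symplectic form is nonzero, so it has
nonzero restriction to one of the three factors. Composing $\psi^*$ with
the restriction to this factor, we get an algebraic correspondence
$\Gamma$ from $Y$ to $S$. Over $\CC$, its image in $H^2(S,\QQ)$ is a Hodge
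substructure with nonzero $(2,0)$-part, so it contains $T(S)_\QQ$. Hence,
for $l\ne p$,
\begin{equation}\label{span}
H^2_{\et}(S_{\bar K},\QQ_l(1))=
\NS(S_{\bar K})\otimes\QQ_l+\Gamma_*H^2_{\et}(Y_{\bar K},\QQ_l(1)).
\end{equation}
Enlarge $K$ so that $\Gamma$ and all divisor classes of $S_{\bar K}$ are
defined over $K$. Since $Y$ has good reduction, \eqref{span} shows that
$H^2_{\et}(S_{\bar K},\QQ_l)$ is unramified. By Theorem~\ref{good}, after
a further extension $S$ has a smooth proper model $\cS$, whose special
fibre is a K3 surface $S_0$.

Specialization of cycles commutes with cycle classes. So, by \eqref{span},
$H^2_{\et}(S_0,\QQ_l(1))$ is spanned by divisor classes and by the image
of $H^2_{\et}(X,\QQ_l(1))$ under an algebraic correspondence. As $X$ is
supersingular, this image is also spanned by divisor classes. Thus $S_0$
has Picard number $22$.

The lattice $\NS(S_0)$ contains $\NS(S)$, so it has the form $U\oplus N_1$
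with $N_1$ negative definite of rank $20$. If $S_0$ had Artin invariant
$10$, the discriminant group of $N_1$ would be $(\ZZ/p\ZZ)^{20}$. Then
$N_1(1/p)$ would be an even unimodular definite lattice of rank $20$,
which is impossible. So $S_0$ has Artin invariant at most $9$, and it is
unirational by Theorem~\ref{zou}.

The degree of $\psi$ is prime to $p$. Lemma~\ref{special}, applied to the
cube of $\cS$ and to $\cY$, gives the required map
$S_0^3\dashrightarrow X$.
\end{proof}

\begin{corollary}\label{cor}
Assume that $p\equiv1\pmod4$ and $p>5$. A sixfold of O'Grady type over $k$
is unirational if and only if it is supersingular.
\end{corollary}

\begin{proof}
If $X$ is supersingular, then $\sigma\le3$ by Theorem~\ref{lattice}(2),
and Theorem~\ref{main} applies. The converse is well known. A dominant
rational map $\PP^6\dashrightarrow X$ is defined outside a subset of
codimension $2$. By purity, pull-back along it kills the $l$-primary part
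of $\Br(X)$ for $l\ne p$. So this part is annihilated by the degree of the
map, and its Tate module is zero. The Kummer sequence then shows that the
Picard number of $X$ is $b_2=8$.
\end{proof}

\begin{remark}
In the exceptional case $p\equiv3\pmod4$, $\sigma=4$, formula
\eqref{padic} shows that all values of the form on $\Pic(X)$ are divisible
by $p$. So there is no class of square $-2$, on $X$ or on any of its
lifts. We do not know whether such a sixfold is unirational.
\end{remark}

\section{Examples with Artin invariant three}

Here we check that the case $\sigma=3$ of Theorem~\ref{main} occurs. The
proof of the next proposition follows Artin's arguments for K3 surfaces
\cite{Ar}.

\begin{proposition}\label{deform}
Every supersingular sixfold $X$ of O'Grady type is a specialization of a
supersingular sixfold of O'Grady type with $\sigma\ge3$.
\end{proposition}

\begin{proof}
Let $D=\Spec R'$ be the component used in the proof of
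Theorem~\ref{lift}, with its reduced structure. Every geometric fibre of
characteristic $p$ over $D$ satisfies (O2) and (O3). It also satisfies
(O1). Indeed, the hypersurface ring $R'$ is finite and free over a subring
$A=W[[s_1,\dots,s_5]]$. The ring $A$ has a lift of Frobenius, so any
homomorphism from $A$ to an algebraically closed field $k'$ of
characteristic $p$ lifts to $W(k')$. The algebra $R'\otimes_AW(k')$ is
finite and free over $W(k')$, so each of its $k'$-points lifts to a finite
extension of $W(k')$.

Since $h^{0,1}=h^{0,3}=0$, the formal Brauer group $\Phi$ of the family is
a smooth formal group of dimension one \cite{AM}. The locus in $D$ where
$p=0$ and $\Phi$ has height at least $4$ is defined by four equations, and
it contains the closed point. So it contains an integral closed subscheme
$\Spec R/\fp$ of dimension $d\ge2$. Let $X'$ be the geometric generic
fibre over it. If $\Phi$ had finite height $h$ there, then
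$H^2_{\crys}(X')$ would have $h$ slopes less than $1$ and, by
Lemma~\ref{perfect}, $h$ slopes greater than $1$. The class $H$ has slope
$1$, so $2h+1\le8$. This contradicts $h\ge4$. Hence multiplication by $p$
is zero on $\Phi$ over $R/\fp$.

Let $\fm$ be the maximal ideal of $R/\fp$. The obstruction to extending a
line bundle from $X$ to the family modulo $\fm^n$ is additive in the line
bundle and lies in $\Phi(\fm/\fm^n)$. So the $p$-th power of every line
bundle extends to all orders. The extensions are unique because
$h^{0,1}=0$, so they algebraize. Thus $X'$ is supersingular.

Let $\sigma$ be the Artin invariant of $X'$. By Theorem~\ref{ogus}, the
Chern classes span a subspace of codimension $\sigma$ in $H^2_{\DR}(X')$.
By Lemma~\ref{tangent}, they are orthogonal to a subspace of dimension
$d+1\ge3$. The form is perfect, so $\sigma\ge3$.
\end{proof}

\begin{corollary}
For every sufficiently large prime $p\equiv1\pmod4$, there is a
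supersingular sixfold of O'Grady type with $\sigma=3$ over an
algebraically closed field of characteristic $p$.
\end{corollary}

\begin{proof}
By Proposition~\ref{deform} and Theorem~\ref{lattice}(2), it suffices to
find one supersingular sixfold of O'Grady type. Let $E$ be an elliptic
curve over $\QQ(j)$ with invariant $j$. Over a finite extension of
$\QQ(j)$, apply O'Grady's construction to $E\times E$, with Mukai vector
$(2,0,-2)$ and a generic polarization. The second cohomology of the
resulting sixfold is spanned by divisor classes and by the image of
$H^2(E\times E)$ under an algebraic correspondence \cite{PR}.

Spread these data out over an integral scheme $B$ which is smooth over
$\ZZ$ and dominates the $j$-line. After shrinking $B$, all geometric
fibres of positive characteristic satisfy (O1)--(O3). For large $p$, the
image of $B$ misses only a bounded number of points of the $j$-line over
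$\bar\FF_p$. The number of supersingular values of $j$ tends to infinity
with $p$, so one of them lies in the image. At such a point
$H^2(E\times E)$ is spanned by divisor classes, and the corresponding
sixfold is supersingular.
\end{proof}

\end{document}
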